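\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\wK}{\widetilde{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

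\begin{document}

\title{Real Graded Division Algebras without Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an equivariant form of the Bott--Milnor--Kervaire theorem: a compact group that acts on three real spaces of the same dimension and preserves a nonsingular bilinear map $U\times V\to W$ also preserves a normed one. It follows that the autotopism group of any finite-dimensional real division algebra is conjugate to a subgroup of that of $\R$, $\C$, $\H$ or $\OO$. It also follows that every finite-dimensional real graded division algebra can be given a multiplication which is normed on homogeneous elements and retains all automorphisms of the grading. No identities are assumed, and the grading group is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional real algebra $R=\bigoplus_{g\in G}R_g$, not necessarily associative, is a \textit{graded division algebra} if left and right multiplication by every nonzero homogeneous element are bijective. Its product consists of bilinear maps $R_g\times R_h\to R_{gh}$ without zero divisors. In general the three spaces here are different, and a symmetry of the grading acts on them by three different representations. So the symmetries of graded division algebras are governed by \textit{autotopisms} of ordinary division algebras, that is, by triples of invertible linear maps with $\gamma(xy)=\alpha(x)\beta(y)$.

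The simple associative algebras with abelian $G$ were classified by Bahturin and Zaicev \cite{BZ} and by Rodrigo-Escudero \cite{RE}. Simplicity was removed in \cite{BZ2}, and the results were applied to real Lie algebras in \cite{BKR}. This work starts from the theorem of Frobenius, and Clifford algebras play a central part in the answer. Without associativity one has the theorem of Bott--Milnor \cite{BM} and Kervaire \cite{Ke}: the components have dimension $1$, $2$, $4$ or $8$. The multiplications now depend on many continuous parameters. Buchanan \cite{Bu} and Gluck, Warner and Yang \cite{GWY} showed that the associated projective planes and sphere fibrations are nevertheless topologically classical, but these results do not involve symmetries. On the side of symmetry, Benkart and Osborn \cite{BO} determined the derivation algebras of real division algebras. \DJ okovi\'c and Zhao \cite{DZ} studied the algebras with large automorphism groups, and H\"ahl studied the planes with large compact collineation groups (see \cite[Chapter 8]{S}). These methods rest on the presence of a group of positive dimension, and they do not reach finite groups of autotopisms.

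Our main results are Theorems \ref{tmain} and \ref{tgr}. Theorem \ref{tmain} determines all triples of representations of an arbitrary compact group, finite groups included, that admit an equivariant nonsingular multiplication $\R^n\times\R^n\to\R^n$. They are exactly the triples that occur for $\R$, $\C$, $\H$ and $\OO$. Thus no real division algebra has an exotic autotopism (Theorem \ref{tatp}). Theorem \ref{tgr} draws the conclusion for graded division algebras. We do not classify the multiplications themselves.

The proof attaches to a multiplication a vector bundle on a complex quadric. It uses the passage from an operator without real eigenvalues to a complex structure, which is familiar from the topology of division algebras and great sphere fibrations (cf.\ \cite{Bu,GWY}). Cartan's pure spinors turn this bundle into a map between two quadrics, and an argument of Borsuk--Ulam type recovers the representations from that map.

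\section{Preliminaries}\label{sPre}

All algebras and modules are finite-dimensional. Algebras are real and need not be associative or unital. We write $G$ for a grading group and $K$ for a compact group. A \textit{$K$-module} is a continuous representation, real unless stated otherwise. Modules with the same character are isomorphic.

\subsection{Basic properties of division gradings}

For a grading $\Gamma:R=\bigoplus_{g\in G}R_g$, let $\Aut(\Gamma)$ be the group of automorphisms of $R$ that permute the components, and let $\Stab(\Gamma)$ be the subgroup preserving each component (see \cite{EK}). We write $\ell_x$ for left multiplication by $x$.

\begin{lemma}\label{lbasic}
Let $R\ne0$ be a graded division algebra with grading $\Gamma$.
\begin{enumerate}
\item The support of $\Gamma$ is a subgroup of $G$, and all nonzero components have the same dimension.
\item The group $\Aut(\Gamma)$ is compact, and it acts on the support by group automorphisms.
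\end{enumerate}
\end{lemma}

\begin{proof}
If $0\neq x\in R_g$, then $\ell_x$ embeds $R_h$ in $R_{gh}$. So the support is finite and closed under products, hence a subgroup. Also $\dim R_h\le\dim R_{gh}$ for all $g,h$ in the support, which gives (1) and the equality $R_gR_h=R_{gh}$. The last assertion of (2) follows from this equality.

The function $N(x)=|\det\ell_x|^{1/\dim R}$ is invariant under automorphisms. On each component it is continuous, positive away from $0$, and satisfies $N(tx)=|t|N(x)$. So on each component it lies between two positive multiples of a norm. Hence the closed subgroup $\Aut(\Gamma)$ of $\GL(R)$ is bounded, and therefore compact.
\end{proof}

From now on we assume that the support is all of $G$.

\subsection{Nonsingular and normed maps}\label{ssnormed}

A bilinear map $\mu:U\times V\to W$ is \textit{nonsingular} if $\mu(x,v)\ne0$ whenever $x\ne0$ and $v\ne0$. If the spaces are Euclidean, it is \textit{normed} if $|\mu(x,v)|=|x||v|$. We put $\mu_x=\mu(x,\cdot)$, and we extend $\mu$ and all inner products to the complexifications by complex bilinearity.

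Every $K$-module will carry an invariant inner product. Two such products are related by a positive operator commuting with $K$, and its square root is an equivariant isometry between them. Hence the existence of an equivariant normed map does not depend on the inner products chosen.

By Hurwitz's theorem, a normed map between three spaces of the same dimension becomes the product of $\R$, $\C$, $\H$ or $\OO$ under suitable isometries (see \cite{CS}).

\subsection{Quadrics and spinors}\label{ssspin}

Let $U$ be a Euclidean space of even dimension $n\geq2$. We denote by $Q(U)$ the quadric of isotropic lines in $U_\C$, by $L$ the tautological line bundle on it, and we put $\lambda=c_1(L)$. The isotropic vectors are the $x+iy$ with $x,y\in U$, $x\perp y$ and $|x|=|y|$. Complex conjugation gives an involution $z\mapsto\bar z$ of $Q(U)$. Every element of $\mathrm{SO}(U)$ rotates some plane, and so has a fixed point on $Q(U)$. The class $\lambda^d$ is nonzero on each projective subvariety of complex dimension $d$. For $n\ge4$ the quadric is connected and simply connected, and for $n\geq6$ we have $H^2(Q(U),\ZZ)=\ZZ\lambda$.

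For a Euclidean space $V$ of dimension $n$, let $\Iso(V)$ be the variety of isotropic subspaces of dimension $n/2$ in $V_\C$. It has two components, which correspond to the two orientations of $V$. An orthogonal transformation preserves them if and only if its determinant is $1$. We need the following classical descriptions (see \cite{Ch,Ha}).

If $n=4$, then $\Spin(V)=\SU(2)\times\SU(2)$ and $V_\C=C\ot D$, where $C$ and $D$ are the standard complex modules of the two factors. The quadric $Q(V)$ is $\PP(C)\times\PP(D)$, and $L=L_C\ot L_D$ is the product of the two tautological bundles. One component of $\Iso(V)$ is $\PP(C)$, a line $c\subset C$ corresponding to $c\ot D$. The other is $\PP(D)$.

If $n=8$, then $\Spin(V)$ has two real half-spin modules $S^+$ and $S^-$ of dimension $8$. Clifford multiplication $S^\pm\times V\to S^\mp$ is equivariant and normed. The map sending an isotropic spinor to its annihilator in $V_\C$ is a diffeomorphism of $Q(S^+)$ onto one component of $\Iso(V)$, and of $Q(S^-)$ onto the other. The group of isometric autotopisms of $\OO$ is $\Spin(8)$, acting through its three $8$-dimensional modules. The kernel of each of these is central of order $2$.

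\section{Classical multiplications. Main Theorem}

The product of each of $\R$, $\C$, $\H$, $\OO$ is a normed map $U\times V\to W$, and it is equivariant for the following groups.
\begin{itemize}
\item For $\R$, the maps $(x,v,w)\mapsto(ax,bv,abw)$ with $a,b=\pm1$.
\item For $\C$, the maps $(x,v,w)\mapsto(ax,bv,abw)$ and $(x,v,w)\mapsto(a\bar x,b\bar v,ab\bar w)$ with $|a|=|b|=1$.
\item For $\H$, the maps
\begin{equation}\label{eH}
(x,v,w)\mapsto(bxa^{-1},\,avd^{-1},\,bwd^{-1}),\qquad|a|=|b|=|d|=1.
\end{equation}
\item For $\OO$, the group $\Spin(8)$ acting on $S^+\times V\times S^-$.
\end{itemize}
We prove that nothing else can occur.

\begin{theorem}\label{tmain}
Let $K$ be a compact group and let $U,V,W$ be real $K$-modules of the same dimension $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is an equivariant nonsingular bilinear map $U\times V\to W$.
\item[\rm(ii)] There is an equivariant normed bilinear map $U\times V\to W$.
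\item[\rm(iii)] The spaces $U,V,W$ can be identified with one and the same of $\R,\C,\H,\OO$ so that $K$ acts through the corresponding group in the list above.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii), and (ii) implies (i). That (i) implies (iii) is proved in the next two sections.

\begin{remark}\label{rsharp}
The equality of dimensions cannot be dropped, even for maps $\R^4\times\R^8\to\R^8$, although normed maps of this size exist. Let $K=\SU(2)$, $U=\R\oplus\mathfrak{su}(2)$, and let $V=W$ be $\Sym^3\C^2$ regarded as a real module. The map $(t+x,v)\mapsto tv+x\cdot v$ is equivariant. It is nonsingular, since a nonzero $x\in\mathfrak{su}(2)$ acts with nonzero imaginary eigenvalues.

Suppose that $\nu$ is an equivariant normed map, with $1\in U$ a unit vector. The operators $\nu_1^{-1}\nu_x$, $x\in\mathfrak{su}(2)$, make $V_\C$ an equivariant module over the complex Clifford algebra of $\mathfrak{su}(2)$. The even part of this algebra is $\End\C^2$, so $V_\C\cong\C^2\ot P$ for some complex $K$-module $P$. But $V_\C$ is the sum of two copies of $\Sym^3\C^2$, and the Clebsch--Gordan formula shows that it has no such form.
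\end{remark}

\section{Four lemmas}\label{slem}

In this section $\mu:U\times V\to W$ is an equivariant nonsingular map of $K$-modules of dimension $n\ge2$.

\begin{lemma}\label{lbundle}
The number $n$ is even, and there are $K$-equivariant complex subbundles $E\subset Q(U)\times V_\C$ and $F\subset Q(U)\times W_\C$ with the following properties.
\begin{enumerate}
\item For all $z\in Q(U)$ we have $V_\C=E_z\oplus\overline{E_z}$, $W_\C=F_z\oplus\overline{F_z}$, $E_{\bar z}=\overline{E_z}$ and $F_{\bar z}=\overline{F_z}$.
\item The map $\mu$ induces an equivariant isomorphism $L\ot E\to F$.
\item There is a continuous equivariant map $\Phi:Q(U)\to\Iso(V)$ such that $\Phi(\bar z)=\overline{\Phi(z)}$ and $E$ is equivariantly isomorphic to the pullback of the tautological bundle of $\Iso(V)$.
\item If $\mu$ is normed, then $\Phi(z)=E_z$ is the annihilator of the line $\bar z$ in $V_\C$.
\end{enumerate}
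\end{lemma}

\begin{proof}
Let $x,y\in U$ be orthogonal and of the same nonzero length, and put $M=\mu_x^{-1}\mu_y\in\End V$. For real $t$ the operator $M-t=\mu_x^{-1}\mu_{y-tx}$ is invertible. So $M$ has no real eigenvalue, and $n$ is even. For the line $z=\C(x+iy)$, let $E_z$ be the sum of the generalized eigenspaces of $M$ in $V_\C$ whose eigenvalues have negative imaginary part. Put $F_z=\mu_xE_z$.

If $x+iy$ is multiplied by $a+ib\neq0$, then $\mu_x$ is replaced by $\mu_x(a-bM)$ and $M$ by $(a-bM)^{-1}(b+aM)$. The corresponding M\"obius transformation has determinant $a^2+b^2>0$, so it preserves both half-planes. Hence $E_z$ and $F_z$ depend only on $z$. They depend on it continuously, because the spectral projection does. Equivariance is clear from the construction. Since $M$ and $\mu_x$ are real, and replacing $z$ by $\bar z$ replaces $M$ by $-M$, we get (1).

We have $\mu_{x+iy}=\mu_x(1+iM)$. The operator $1+iM$ preserves $E_z$, and its eigenvalues there have real part greater than $1$. So $\mu_{x+iy}$ maps $E_z$ isomorphically onto $F_z$, which is (2).

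Let $J_z$ be the real operator on $V$ that equals $i$ on $E_z$ and $-i$ on $\overline{E_z}$. The operator $B_z=1+J_z^TJ_z$ is positive definite, and $B_{\bar z}=B_z$. For $u,v\in E_z$,
\[
\langle B_zu,v\rangle=\langle u,v\rangle+\langle iu,iv\rangle=0.
\]
Hence $\Phi(z)=B_z^{1/2}E_z$ is isotropic. The maps $B_z^{1/2}$ give the isomorphism required in (3).

Finally, let $\mu$ be normed and $|x|=|y|=1$. Then $\mu_x$ and $\mu_y$ are isometries and $\mu_x^T\mu_y+\mu_y^T\mu_x=0$. So $M$ is orthogonal and $M^2=-1$. Thus $J_z=-M$, $B_z=2$, and $\Phi(z)=E_z=\Ker(1-iM)=\Ker\mu_{x-iy}$.
\end{proof}

\begin{remark}\label{r1248}
The lemma gives back the restriction $n\in\{2,4,8\}$, by a $K$-theoretic argument in the spirit of \cite{AH}. The lines in a maximal isotropic subspace form a projective space $\PP^m\subset Q(U)$ with $m=n/2-1$. Its complex $K$-ring is $\ZZ[t]/(t^{m+1})$, where $L=1+t$. There $E+\overline E=n$ and $LE+L^{-1}\overline E=n$. Eliminating $\overline E$ gives $t(2+t)E=nt$. So $n$ vanishes in $\ZZ[t]/(t^m,2+t)=\ZZ/2^m\ZZ$. That is, $2^{n/2-1}$ divides $n$.
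\end{remark}

\begin{lemma}\label{lchern}
Let $n\ge4$. Then $K$ preserves the orientations of $U$ and $V$, and
\begin{equation}\label{echern}
c_1(E)\,\lambda=-\tfrac n4\,\lambda^2\quad\text{in }H^4(Q(U),\QQ).
\end{equation}
\end{lemma}

\begin{proof}
The image of $\Phi$ is connected and $K$-invariant. So $K$ preserves a component of $\Iso(V)$, that is, an orientation of $V$. Exchanging the arguments of $\mu$ gives the same for $U$.

Conjugate bundles have the same second Chern character $\ch_2$. Since $E\oplus\overline E$ and $F\oplus\overline F$ are trivial, we get $\ch_2(E)=\ch_2(F)=0$. As $F\cong L\ot E$ and $E$ has rank $n/2$,
\[
\ch_2(F)=\ch_2(E)+c_1(E)\lambda+\tfrac n4\lambda^2,
\]
and \eqref{echern} follows.
\end{proof}

The next fact is standard. We include its short proof.

\begin{lemma}\label{lline}
Let $n\geq4$, and let $L_1,L_2$ be $K$-equivariant complex line bundles on $Q(U)$ with $c_1(L_1)=c_1(L_2)$ in $H^2(Q(U),\ZZ)$. Then $L_1\cong L_2\ot\chi$ equivariantly, for some character $\chi:K\to\mathrm U(1)$.
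\end{lemma}

\begin{proof}
The bundle $L_1\ot L_2^{-1}$ is topologically trivial. Choose an invariant Hermitian metric on it and a section of length one. The action is then given by a continuous function $c:K\times Q(U)\to\mathrm U(1)$ with $c(hk,z)=c(h,kz)c(k,z)$. Since $Q(U)$ is simply connected, we can write uniquely
\[
c(k,z)=\chi(k)e^{ib(k,z)},
\]
where $b(k,\cdot)$ is continuous, real, and has mean zero for the $\mathrm O(U)$-invariant measure. By uniqueness, $\chi$ is a character and $b(hk,z)=b(h,kz)+b(k,z)$. Integrating over $h\in K$ gives $b(k,z)=\varphi(z)-\varphi(kz)$, where $\varphi(z)=\int_Kb(h,z)\,dh$. Multiplying the section by $e^{-i\varphi}$ therefore replaces $c$ by $\chi$.
\end{proof}

The last lemma does not involve $\mu$.

\begin{lemma}\label{lBU}
Let $U$ and $U'$ be $K$-modules of the same even dimension, on which $K$ preserves orientation. Suppose that $f:Q(U)\to Q(U')$ is a continuous equivariant map and that $f^*L'\cong L$ equivariantly, where $L'$ is the tautological bundle of $Q(U')$. Then $U\cong U'$.
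\end{lemma}

\begin{proof}
Fix $k\in K$ and an eigenvalue $\alpha$ of $k$ on $U_\C$, of multiplicity $m$. Let $m'\ge0$ be its multiplicity on $U'_\C$. Let $X\subset Q(U)$ be the set of fixed points of $k$ over which $k$ acts on $L$ by $\alpha$, and define $X'\subset Q(U')$ in the same way. Then $f(X)\subset X'$.

If $\alpha\ne\pm1$, the eigenspaces are isotropic, so $X=\PP^{m-1}$ and $X'=\PP^{m'-1}$. If $\alpha=\pm1$, the eigenspaces are nondegenerate, and $m$ and $m'$ are even because $k$ is a rotation of spaces of even dimension. Then $X$ and $X'$ are quadrics of dimensions $m-2$ and $m'-2$. In both cases negative dimension means that the set is empty.

Put $d=\dim_\C X\geq0$. The class $\lambda^d$ is nonzero on $X$, and it is the pullback of $c_1(L')^d$ from $X'$. Hence $\dim_\C X'\ge d$, that is, $m'\ge m$. This holds for every $\alpha$, and $\dim U=\dim U'$. So $k$ has the same eigenvalues on $U$ and $U'$, with the same multiplicities, and the two characters coincide.
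\end{proof}

\section{Proof of the Main Theorem}

Assume (i), with the map $\mu$. By \cite{BM,Ke} or Remark \ref{r1248}, $n$ is $1$, $2$, $4$ or $8$. We keep the notation of Section \ref{slem}.

\subsection{Case $n\le2$}

For $n=1$, the group $K$ acts on $U$, $V$ and $W$ by sign characters, and the third is the product of the first two. This is (iii).

For $n=2$, the quadric consists of two points $z$ and $\bar z$. The projections onto the complex lines $L_z$, $E_z$ and $F_z$ along their conjugates identify $U$, $V$ and $W$ with these lines, as real spaces. By Lemma \ref{lbundle}(2), we can choose bases of the three lines so that $\mu:L_z\times E_z\to F_z$ is the product of $\C$.

An element of $K$ that fixes $z$ acts on all three lines linearly. An element that exchanges $z$ and $\bar z$ acts on all three antilinearly. In both cases it preserves this product, because $\mu$ is real and equivariant. It acts on each line by a similarity, which is an isometry since $K$ is compact. This is (iii).

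\subsection{Case $n=4$}

By Lemma \ref{lchern} we may form the compact group $\wK$ of all triples consisting of an element of $K$ and lifts of its actions to $\Spin(U)$ and $\Spin(V)$. It maps onto $K$. As complex $\wK$-modules, $U_\C=A\ot B$ and $V_\C=C\ot D$, where $A,B,C,D$ are given by homomorphisms $\wK\to\SU(2)$.

We name $C$ and $D$ so that $\Phi$ takes values in the component $\PP(C)$. Then $\Phi$ is a map $\PP(A)\times\PP(B)\to\PP(C)$, and
\[
E\cong\Phi^*L_C\ot D.
\]
Put $\lambda_A=c_1(L_A)$ and $\lambda_B=c_1(L_B)$, and write $c_1(\Phi^*L_C)=r\lambda_A+s\lambda_B$. This class is pulled back from a projective line, so its square is zero and $rs=0$. Since $\lambda=\lambda_A+\lambda_B$, equation \eqref{echern} reads $2(r+s)=-2$. After exchanging $A$ and $B$ if necessary, we have $r=-1$ and $s=0$. By Lemma \ref{lline},
\begin{equation}\label{e4}
\Phi^*L_C\cong L_A^{-1}\ot\chi
\end{equation}
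for a character $\chi$ of $\wK$.

Let $k\in\wK$, let $A_\alpha$ be an eigenspace of $k$ in $A$ with eigenvalue $\alpha$, and let $b$ be an eigenline of $k$ in $B$. By \eqref{e4}, $\Phi$ maps $\PP(A_\alpha)\times\{b\}$ into the projective space of the eigenspace of $k$ in $C$ with eigenvalue $\alpha^{-1}\chi(k)$. If $\dim A_\alpha=2$, this map is not constant, since it pulls $c_1(L_C)$ back to $-\lambda_A$. So the latter eigenspace has dimension at least $\dim A_\alpha$. It follows that
\[
C\cong A^*\ot\chi\cong A\ot\chi.
\]
Comparing determinants gives $\chi^2=1$. Thus $D'=D\ot\chi$ is again given by a homomorphism $\wK\to\SU(2)$, and $V_\C\cong A\ot D'$. Moreover,
\[
F\cong L\ot E\cong L_A\ot L_B\ot L_A^{-1}\ot D'\cong L_B\ot D'.
\]

Let $z$ be a fixed point of $k$, and let $k$ act on $L_B$ at $z$ by $\beta$. Since $W_\C=F_z\oplus\overline{F_z}$ and the character of $D'$ is real,
\[
\tr(k|W)=(\beta+\bar\beta)\tr(k|D')=\tr(k|B\ot D').
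\]
Therefore $U_\C\cong B\ot A$, $V_\C\cong A\ot D'$ and $W_\C\cong B\ot D'$.

Identify $\SU(2)$ with the group of unit quaternions, and let $a,b,d$ be the homomorphisms that give $A,B,D'$. Then $U,V,W$ have the same characters as the three modules in \eqref{eH}, and so are isomorphic to them. This is (iii).

\subsection{Case $n=8$}

By Lemma \ref{lchern} we may form the group $\wK$ of pairs consisting of an element of $K$ and a lift of its action to $\Spin(V)$. This is a double cover of $K$, and it acts on $U$, $V$, $W$ and $S^\pm$.

Apply Lemma \ref{lbundle} to Clifford multiplication $S^+\times V\to S^-$, and denote the resulting objects by $L_0$, $\lambda_0$, $E_0$ and $\Phi_0$. By part (4) of that lemma and Subsection \ref{ssspin}, $\Phi_0$ is a diffeomorphism of $Q(S^+)$ onto a component of $\Iso(V)$. We name the half-spin modules so that this component contains the image of $\Phi$. Then
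\[
f=\Phi_0^{-1}\circ\Phi:Q(U)\to Q(S^+)
\]
is continuous and $\wK$-equivariant, it commutes with complex conjugation, and $E\cong f^*E_0$ equivariantly.

We have $H^2(Q(U),\ZZ)=\ZZ\lambda$ and $\lambda^2\neq0$. So \eqref{echern} gives $c_1(E)=-2\lambda$, and in the same way $c_1(E_0)=-2\lambda_0$. Hence $f^*\lambda_0=\lambda$. By Lemma \ref{lline},
\[
L\cong f^*L_0\ot\chi
\]
for a character $\chi$ of $\wK$.

This character is real. Indeed, let $z$ be a fixed point of $k\in\wK$, and let $k$ act on the lines $z$ and $f(z)$ by $\alpha$ and $\alpha_0$. Then $\chi(k)=\alpha/\alpha_0$. Evaluating at $\bar z$ instead gives $\chi(k)=\bar\alpha/\bar\alpha_0$.

We may therefore form the real modules $U'=S^+\ot\chi$ and $W'=S^-\ot\chi$. Clifford multiplication is an equivariant normed map $U'\times V\to W'$. Its quadric is $Q(U')=Q(S^+)$, and its bundles are
\[
L'=L_0\ot\chi,\qquad E'=E_0,\qquad F'\cong L'\ot E_0.
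\]
Now $f^*L'\cong L$, so $U\cong U'$ by Lemma \ref{lBU}. Also $F\cong L\ot E\cong f^*F'$. Taking a fixed point $z$ of $k\in\wK$, we obtain
\[
\tr(k|W)=2\operatorname{Re}\tr(k|F_z)=2\operatorname{Re}\tr(k|F'_{f(z)})=\tr(k|W').
\]
Thus $W\cong W'$.

The nontrivial element of the kernel of $\wK\to K$ acts trivially on $U$ and by $-1$ on $S^+$. So $\chi$ takes the value $-1$ on it, and $\Ker\chi$ maps isomorphically onto $K$. This gives a homomorphism $K\to\Spin(V)$ under which $U\cong S^+$ and $W\cong S^-$. We have obtained (iii), and Theorem \ref{tmain} is proved.\hfill$\square$

\section{Autotopisms and great sphere fibrations}

For a real division algebra $A$, let $\Atp(A)\subset\GL(A)^3$ be its group of autotopisms.

\begin{theorem}\label{tatp}
Let $A$ be a real division algebra, and let $D$ be that one of $\R,\C,\H,\OO$ which has the same dimension $n$. Then there are three linear isomorphisms $A\to D$ that conjugate $\Atp(A)$ into $\Atp(D)$. In particular, if $n=8$, then $\Atp(A)$ is the direct product of $\R_{>0}^2$ and a closed subgroup of $\Spin(8)$.
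\end{theorem}

\begin{proof}
The triples of scalars $(s,t,st)$ with $s,t>0$ are central autotopisms of both algebras. The group $\Atp(A)$ is the direct product of this subgroup and the closed subgroup $K$ defined by $|\det\alpha|=|\det\beta|=1$. By Theorem \ref{tmain}, it suffices to show that $K$ is bounded.

For $(\alpha,\beta,\gamma)\in K$ we have $\ell_{\alpha(x)}=\gamma\ell_x\beta^{-1}$. So $\alpha$ multiplies the function $N(x)=|\det\ell_x|^{1/n}$ by a constant. The set $\{N\le1\}$ is a compact neighbourhood of $0$, and $\alpha$ preserves volume, so the constant is $1$. Hence the maps $\alpha$ are bounded. By symmetry so are the maps $\beta$. Finally, so are the maps $\gamma=\ell_{\alpha(x)}\beta\ell_x^{-1}$, where $x\neq0$ is fixed.
\end{proof}

The Main Theorem also applies to a nonlinear object, a smooth fibration of $S^{2n-1}$ by great $(n-1)$-spheres. By a \textit{Hopf fibration} we mean one congruent to the standard fibration defined by $\R$, $\C$, $\H$ or $\OO$.

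\begin{theorem}\label{tfib}
Let a closed subgroup $K\subset\mathrm O(2n)$ preserve a smooth fibration of $S^{2n-1}$ by great $(n-1)$-spheres. If $K$ leaves some fibre invariant, then $K$ also preserves a Hopf fibration. For $n=4$ or $8$, an invariant fibre exists whenever $K$ is topologically generated by one element or is a finite $p$-group with $p$ odd. In particular, for these $n$ every symmetry of the fibration is a symmetry of a Hopf fibration.
\end{theorem}

\begin{proof}
Regard the base $B$ as an $n$-dimensional submanifold of the Grassmannian of $n$-dimensional subspaces of $\R^{2n}$. For $V\in B$, the tangent space $U=T_VB$ lies in $\Hom(V,W)$, where $W=V^\perp$. The projection $S^{2n-1}\to B$ is a submersion, so $u\mapsto u(v)$ is bijective for each nonzero $v\in V$. Thus evaluation $U\times V\to W$ is nonsingular. This linearization is used in \cite{GWY}.

If $K$ fixes $V$, then Theorem \ref{tmain} gives an equivariant normed map $\nu:U\times V\to W$. The graphs of the maps $\nu_x$, $x\in U$, together with $W$, cut out a $K$-invariant fibration of the sphere. By Hurwitz's theorem it is a Hopf fibration.

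Now let $n=4$ or $8$. The homotopy sequence shows that the closed manifold $B$ is $(n-1)$-connected, so it is a homotopy $n$-sphere. Apply Lemma \ref{lbundle} to evaluation, with its arguments exchanged. The resulting map $Q(V)\to\Iso(T_VB)$ selects an orientation of $T_VB$. This orientation depends continuously on $V$ and is preserved by all symmetries. So every symmetry has Lefschetz number $2$ on $B$, and has a fixed point. For a finite $p$-group, the Euler characteristic of the fixed set is congruent to $2$ modulo $p$, so the fixed set is nonempty when $p$ is odd.
\end{proof}

We do not know whether the assumption of an invariant fibre can be removed. For $n=8$ this would mean that every symmetry group is conjugate to a subgroup of $\Spin(9)$.

\section{Structure of real graded division algebras}

We now return to gradings.

\begin{theorem}\label{tgr}
Let $R\neq0$ be a finite-dimensional real graded division algebra, with grading $\Gamma$ by any group. Then the space $R$ has an inner product, for which the components are orthogonal, and a multiplication $*$ such that:
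\begin{enumerate}
\item[\rm(i)] $R_g*R_h=R_{gh}$ for all $g,h\in G$;
\item[\rm(ii)] $|x*y|=|x||y|$ for all homogeneous $x$ and $y$;
\item[\rm(iii)] every element of $\Aut(\Gamma)$ is an isometric automorphism of $(R,*)$.
\end{enumerate}
If $R$ is unital, then $*$ can be chosen with the same unit, and then $(R_e,*)$ is isomorphic to $\R$, $\C$, $\H$ or $\OO$.
\end{theorem}

\begin{proof}
By Lemma \ref{lbasic}, the group $K=\Aut(\Gamma)$ is compact. Averaging an inner product with orthogonal components gives a $K$-invariant one with orthogonal components.

The group $K$ acts on $G\times G$. Choose a pair $(g,h)$ in each orbit, and let $K_{g,h}$ be its stabilizer. This compact group preserves $R_g$, $R_h$ and $R_{gh}$. These spaces have the same dimension, and the product $R_g\times R_h\to R_{gh}$ is nonsingular and equivariant. Theorem \ref{tmain} and Subsection \ref{ssnormed} give a $K_{g,h}$-equivariant map $*:R_g\times R_h\to R_{gh}$ that is normed for the chosen inner product.

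Extend $*$ to the orbit of $(g,h)$ by the rule $k(x)*k(y)=k(x*y)$, and then to $R$ by bilinearity. The rule is consistent, because two elements of $K$ that move $(g,h)$ to the same pair differ by an element of $K_{g,h}$. Properties (i)--(iii) follow.

Suppose that $R$ has a unit $I$. Its component of degree $e$ is again a unit, so $I\in R_e$. Also, $I$ is fixed by $K$. We may scale the inner product at the outset so that $|I|=1$. Then $\varphi(x)=I*x$ and $\psi(x)=x*I$ are isometries that preserve degrees and commute with $K$. The product
\[
x\circ y=\psi^{-1}(x)*\varphi^{-1}(y)
\]
satisfies (i)--(iii) and has the unit $I*I=\varphi(I)$. Transporting it by $\varphi^{-1}$ gives a product with unit $I$. The identity component is now a unital normed algebra, and Hurwitz's theorem applies.
\end{proof}

Components of dimension $8$ cannot occur in the associative theory. For them the theorem gives a sharp bound on the stabilizer of the grading.

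\begin{corollary}
Let $R$ be a unital real graded division algebra with $\dim R_e=8$. Then there is an exact sequence
\[
1\to\Hom(G,\{\pm1\})\to\Stab(\Gamma)\to\Aut(\OO).
\]
For every finite group $G$ there is such an algebra for which the last map is onto.
\end{corollary}

\begin{proof}
Take the unital product $*$ of Theorem \ref{tgr}. Then $\Stab(\Gamma)$ acts on $(R_e,*)\cong\OO$ by automorphisms.

Let $k$ act trivially on $R_e$. For each $g$, it defines an isometric autotopism of the normed map $R_e\times R_g\to R_g$ whose first component is the identity. By Subsection \ref{ssspin}, this is a central element of $\Spin(8)$, so $k$ acts on $R_g$ by a sign $\varepsilon(g)$. Since $R_gR_h=R_{gh}$, the function $\varepsilon$ is a homomorphism. Conversely, every homomorphism $G\to\{\pm1\}$ defines an element of the kernel.

For the last assertion, take $R=\OO\ot\R[G]$ with its natural grading.
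\end{proof}

\end{document}
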